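\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bu}{\bar u}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Boundary regularity in the presence of bubbles]{Full boundary regularity for biharmonic maps in the presence of bubbles}
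\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study critical points $u:B_1^+\to N$ of the bi-energy $\int|\Delta u|^2\,dx$ in dimension $m\ge5$, with smooth Dirichlet data on the flat boundary. For non-minimizing maps, full boundary regularity was known only if $N$ carries no biharmonic $4$-spheres and $4$-halfspheres, which rules out the round $4$-sphere. We dispense with both hypotheses. A stationary biharmonic map is smooth near the boundary if and only if no inward deformation of the domain lowers its energy to first order. We prove this for every compact target if the prescribed normal derivative vanishes, and for all data if the target is homogeneous. For homogeneous targets the same theorem holds for harmonic maps. Compactness and uniform estimates are false in this generality. They are replaced by a strong maximum principle for the distance between the concentration set and the boundary.
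\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Harmonic and biharmonic maps into a compact submanifold $N\subset\R^L$ are the critical points of
\[
E_1(u):=\int|Du|^2\,dx\qquad\text{and}\qquad E_2(u):=\int|\Delta u|^2\,dx .
\]
On domains of dimension $m\ge3$ and $m\ge5$, respectively, they can have singularities. This article asks whether singularities can lie on a part of the boundary where smooth Dirichlet data are prescribed.

For minimizing harmonic maps, Schoen \& Uhlenbeck \cite{SU} showed that they cannot. For other critical points the answer depends on the notion of solution. Poon \cite{Poon} constructed harmonic maps $B^3\to S^2$ with the identity as boundary values whose only singularity is a given boundary point. In the interior, stationary harmonic maps are smooth outside an $\mathcal H^{m-2}$-null set by Bethuel \cite{Bethuel}. Wang \cite{Wang99} extended this to the boundary, assuming a monotonicity inequality. Lin \cite{Lin} and Scheven \cite{Scheven0} obtained estimates and full regularity at the boundary when $N$ carries no non-constant harmonic $2$-sphere. That hypothesis prevents bubbling, so that bounded sequences are strongly compact and Federer's dimension reduction applies. Without it the method breaks down. Indeed, Jiang, Li \& Yu \cite{JLY} recently found stationary harmonic maps whose interior singular set has dimension $m-2$.

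The theory of biharmonic maps has followed the same path. Interior partial regularity is due to Chang, Wang \& Yang \cite{CWY} and Wang \cite{Wang}, and the dimension reduction is due to Scheven \cite{Scheven1}. With the boundary monotonicity formula of Altuntas \cite{Altuntas}, the work of Gong, Lamm \& Wang \cite{GLW} gives partial regularity at the boundary, and that of Mazowiecka \cite{Maz} gives full boundary regularity of minimizers. The closest predecessor of our work is the theorem of Altuntas \& Scheven \cite{AS}. It states that variationally biharmonic maps are smooth near a flat boundary if $N$ carries no non-constant Paneitz-biharmonic $4$-spheres, and no such $4$-halfspheres with constant boundary values. These hypotheses are verified in \cite{AS} for flat tori. They fail for every round sphere of dimension at least four.

Here we prove full boundary regularity while allowing bubbles. At a singular boundary point of a biharmonic map, the energy turns out to concentrate along an $(m-4)$-dimensional set that is tangent to the boundary. The boundary can repel this set but cannot attract it. The height of the set above the boundary should therefore behave like a positive superharmonic function on a minimal surface, and such a function has no zeros.

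Two difficulties stand in the way. First, the height may vanish to infinite order, and then it is invisible next to the smooth part of the map. We remove that part by a Newton iteration. Second, the stress tensor becomes positive semidefinite only in a blow-up limit, and such a limit sees only the highest portion of the set. We overcome this by an induction on scales, which yields a doubling inequality for the height.

\subsection{Inward stationary maps}
Throughout, $k\in\{1,2\}$, $m>2k$ and
\[
n:=m-2k .
\]
We put $\nabla^1:=D$ and $\nabla^2:=\Delta$, and \emph{$k$-harmonic} means harmonic for $k=1$ and biharmonic for $k=2$. The target $N$ is smooth, compact, without boundary and of positive dimension. We write $\pi$ for the nearest-point retraction onto $N$ and $\Pi(y)$ for the orthogonal projection onto $T_yN$. Further, $B_r^+(a):=B_r(a)\cap\{x_m>0\}$ and $T_r(a):=B_r(a)\cap\{x_m=0\}$.

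We fix $g\in C^\infty(\overline{B_1^+},N)$. A map $u\in W^{k,2}(B_1^+,N)$ has \emph{Dirichlet datum} $g$ if $D^ju=D^jg$ on $T_1$ for all $j<k$, in the sense of traces.

\begin{defn}
The map $u$ is \emph{weakly $k$-harmonic} if $\int\nabla^ku\cdot\nabla^kZ\,dx=0$ for all $Z\in W_0^{k,2}\cap L^\infty(B_1^+,\R^L)$ with $Z\in T_uN$ almost everywhere. It is \emph{stationary} if it is in addition critical for deformations of the domain with compact support in $B_1^+$.
\end{defn}

The Dirichlet problem admits further deformations. Let $a\in T_1$ and $B_r(a)\subset B_1$. A \emph{reference map} is a map $\bu\in C^\infty(\overline{B_r^+(a)},N)$ with Dirichlet datum $g$ on $T_r(a)$. We extend $v:=u-\bu$ by zero to the lower half ball. Let $\xi\in C_0^\infty(B_r(a),\R^m)$ satisfy $\xi_m\ge0$ on $T_r(a)$, and let $\Phi_s$ be its flow. For small $s\ge0$, the map
\begin{equation}\label{variation}
u_s:=\pi(\bu+v\circ\Phi_{-s}),
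\end{equation}
continued by $u$ outside $B_r(a)$, again has Dirichlet datum $g$. It arises by pushing $u$ into the domain and filling the gap with $\bu$.

\begin{defn}\label{def:inward}
A weakly $k$-harmonic map $u$ with Dirichlet datum $g$ is \emph{inward stationary} if
\[
\cF_{\bu}(\xi):=\frac{d}{ds}\Big|_{s=0+}E_k(u_s)\ge0
\]
for all $\bu$ and $\xi$ as above.
\end{defn}

This is the first order condition that belongs to the one-sided variations \eqref{variation}. It holds for smooth solutions, for their strong limits and for minimizers. It also follows from the definition of variationally biharmonic maps in \cite[Def.~1.3]{AS}, which admits every family of competitors along which the energy is differentiable. We verify these facts in Lemma~\ref{lem:classes}.

If $\xi_m=0$ on $T_r(a)$, we call $\xi$ \emph{tangential}. Then both $\xi$ and $-\xi$ are allowed, so that $\cF_{\bu}(\xi)=0$. The proofs in \cite{AS} use only this identity, whereas the inequality is essential for ours. A positive boundary stress was recently used for minimizers of the Oseen--Frank energy in \cite{DFWW}.

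\subsection{Statement of the results}
Let $\g$ be the space of antisymmetric $L\times L$ matrices $\Xi$ with $\Xi y\in T_yN$ for all $y\in N$. We call $N$ \emph{homogeneous} if $\g y=T_yN$ for all $y\in N$. Examples are round spheres and all other orbits of closed subgroups of $O(L)$.

\begin{thm}\label{thm:main}
Let $m\ge5$, and let $u\in W^{2,2}(B_1^+,N)$ be a stationary biharmonic map with Dirichlet datum $g$. Assume one of the following conditions:
\begin{enumerate}
\item[(a)] $N$ is arbitrary and $\partial_mg=0$ on $T_1$;
\item[(b)] $N$ is homogeneous and $g$ is arbitrary.
\end{enumerate}
Then $u$ is smooth in a neighbourhood of $T_1$ in $B_1^+\cup T_1$ if and only if $u$ is inward stationary.
\end{thm}

In place of (a) or (b), the proof only needs that
\begin{equation}\label{slope}
\partial_mg=\Xi g\quad\text{on }T_1\qquad\text{for some }\Xi\in C^\infty(T_1,\g).
\end{equation}
The same proof gives the following result, which to our knowledge is new already for maps from a three-dimensional half ball into $S^2$.

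\begin{thm}\label{thm:harmonic}
Let $m\ge3$ and let $N$ be homogeneous. A stationary harmonic map $u\in W^{1,2}(B_1^+,N)$ with Dirichlet datum $g$ is smooth in a neighbourhood of $T_1$ if and only if it is inward stationary.
\end{thm}

By Moore's equivariant embedding theorem \cite{Moore}, this covers every compact homogeneous Riemannian manifold as a target.

\begin{cor}\label{cor:limits}
Let $k$, $N$ and $g$ be as in one of the two theorems. Let $u_i$ be $k$-harmonic maps that are smooth up to $T_1$, with Dirichlet data $g_i\to g$ in $C^\infty$. If $u_i\to u$ strongly in $W^{k,2}(B_1^+)$, then $u$ is smooth near $T_1$.
\end{cor}

\begin{rem}
There is no estimate near $T_1$ in terms of the energy and the data, and the compactness theorem of \cite{AS} fails in our setting. Let $\omega:\R^4\to S^4$ be the inverse stereographic projection, which is biharmonic. For $t_i\downarrow0$ put
\[
u_i(x):=\omega\big(e^{1/t_i}(x_{m-3},x_{m-2},x_{m-1},x_m-t_i)\big).
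\]
These smooth biharmonic maps have bounded energy, and their Dirichlet data tend to a constant in $C^\infty$. Yet their energy concentrates on an $(m-4)$-plane inside the boundary.
\end{rem}

\begin{rem}
Like \cite{AS}, we treat a flat boundary. Flatness is essential for our argument, and we make no claim for curved boundaries. For targets that are not homogeneous, we do not know whether \eqref{slope} can be dropped or whether Theorem~\ref{thm:harmonic} holds. These assumptions enter only through Lemma~\ref{lem:weighted}.
\end{rem}

\subsection{Plan of the paper}
Section~\ref{sec:prelim} computes the first variation, recalls the known regularity theory and introduces a quantity $\h$ that measures the height of the concentration set. In Section~\ref{sec:regular} we approximate $u$ by a smooth map, with an error that is controlled by $\h$ alone. Section~\ref{sec:blowup} shows that blow-up limits of $\h$ satisfy a superharmonicity inequality, and it contains a Liouville type result for blow-ups at a fixed point. In Section~\ref{sec:final} we prove the doubling inequality and the main results.

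The model for our argument is the maximum principle for stationary varifolds of Solomon \& White \cite{SW} and White \cite{White}. Other borrowed ideas are credited where they are used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $d(x):=x_m$, and $O^+:=O\cap\{x_m>0\}$ for $O\subset\R^m$. The hyperplane $\{x_m=0\}$ is denoted by $\partial\R^m_+$. We put $\Pi^\perp:=I-\Pi$. For an $n$-plane $P$ we use the same letter for the orthogonal projection onto it, and $\tr_PA:=P:A$. Convergence of sets is understood in the sense of Kuratowski.

Functions with vanishing Dirichlet data are always extended by zero to $\{x_m<0\}$. For a bounded function $v$ of this kind we define
\begin{gather*}
e(v):=\sum_{j=0}^kd^{2j-2k}|D^jv|^2+|Dv|^{2k},\\
M(v)_{ij}:=D^{k-1}\partial_iv\cdot D^{k-1}\partial_jv,\qquad S(v):=|D^kv|^2I-2kM(v).
\end{gather*}
Thus $S(v)\le|D^kv|^2I$ and $\tr S(v)=n|D^kv|^2$. For cut-off functions $\zeta$ we have the Gagliardo--Nirenberg inequality
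\begin{equation}\label{GN}
\int\zeta^4|Dv|^4\le C\|v\|_\infty^2\int\big(\zeta^4|D^2v|^2+\zeta^2|D\zeta|^2|Dv|^2\big).
\end{equation}
Together with Hardy's inequality on vertical lines, it gives
\begin{equation}\label{Hardy}
\int_{B_s^+(a)}e(v)\le C(\|v\|_\infty)\int_{B_{2s}^+(a)}|D^kv|^2\qquad\text{for }a\in\partial\R^m_+ .
\end{equation}

\subsection{The first variation}
The derivative of $E_k(v\circ\Phi_{-s})$ at $s=0$ is
\[
\cQ_v(\xi):=\begin{cases}\displaystyle\int S(v):D\xi&\text{if }k=1,\\[2ex]
\displaystyle\int\big(|\Delta v|^2\Div\xi-4\Delta v\cdot\partial_i\partial_jv\,\partial_i\xi_j-2\Delta v\cdot\partial_jv\,\Delta\xi_j\big)&\text{if }k=2.\end{cases}
\]
With subscripts for derivatives, we have the identities $\Delta v\cdot v_j=(v_i\cdot v_j)_i-\frac12(|Dv|^2)_j$ and
\[
2(v_{ij}\cdot v_{pq}-v_{iq}\cdot v_{pj})=(v_j\cdot v_p)_{iq}+(v_i\cdot v_q)_{jp}-(v_p\cdot v_q)_{ij}-(v_i\cdot v_j)_{pq}.
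\]
Integrating by parts, we obtain
\begin{equation}\label{stress}
\Big|\cQ_v(\xi)-\int S(v):D\xi\Big|\le C(k-1)\int|D^3\xi|\,|Dv|^2 .
\end{equation}

\begin{lem}\label{lem:first}
Let $u$ be weakly $k$-harmonic with datum $g$. Let $\bu$ be a reference map, $v:=u-\bu$ and $V:=\partial_\xi\bu$. Let $Z(x,y)\in T_yN$ be smooth and compactly supported in $x$, with $Z(x,\bu(x))=V(x)$, for instance $Z(x,y)=\Pi(y)V(x)$. With $W:=V-Z(\cdot,u)$ we have
\begin{equation}\label{first}
\cF_{\bu}(\xi)=\cQ_v(\xi)-2\int(-\Delta)^k\bu\cdot(\partial_\xi v+W)-2\int\nabla^kv\cdot\nabla^kW .
\end{equation}
The field $\partial_\xi v+W=\partial_\xi u-Z(\cdot,u)$ is tangent to $N$ along $u$.
\end{lem}

\begin{proof}
Extend $\bu$ smoothly across $\partial\R^m_+$ with values in $N$, and put $\tilde u:=\bu+v$. The curve $u_s\circ\Phi_s=\pi(\tilde u+\bu\circ\Phi_s-\bu)$ is differentiable in $W^{k,2}$, with derivative $\Pi(\tilde u)V$ at $s=0$. For $s\ge0$ we have $u_s=\bu$ in $\{x_m<0\}$. A change of variables therefore gives
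\[
\cF_{\bu}(\xi)=\cQ_{\tilde u}(\xi)+2\int\nabla^k\tilde u\cdot\nabla^k\big(\Pi(\tilde u)V\big).
\]
The field $\Pi(u)V-Z(\cdot,u)$ is bounded, tangent along $u$ and in $W_0^{k,2}$. By the weak equation we may thus replace $\Pi(\tilde u)V$ by $V-W$. For smooth $w$ we have $\cQ_w(\xi)=-2\int\nabla^kw\cdot\nabla^k\partial_\xi w$. Polarization and approximation yield
\[
\cQ_{\tilde u}(\xi)=\cQ_v(\xi)-2\int\nabla^k\tilde u\cdot\nabla^kV-2\int(-\Delta)^k\bu\cdot\partial_\xi v .
\]
The two formulae imply \eqref{first}.
\end{proof}

If $\xi$ is supported in $B_1^+$, the proof shows that $\cF_g(\xi)=\cQ_u(\xi)$. Hence inward stationary maps are stationary.

\begin{lem}\label{lem:classes}
The following maps are inward stationary:
\begin{enumerate}
\item[(i)] stationary $k$-harmonic maps that are smooth near $T_1$;
\item[(ii)] strong $W^{k,2}$-limits of inward stationary maps whose data converge in $C^\infty$;
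\item[(iii)] minimizers, and variationally biharmonic maps in the sense of \cite[Def.~1.3]{AS}.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By linearity we may assume that $u$ is smooth on $\spt\xi$. Integration by parts over the half space gives
\[
\cQ_v(\xi)=-2\int(-\Delta)^kv\cdot\partial_\xi v+\int_{T_1}|\nabla^kv|^2\xi_m .
\]
Since $(-\Delta)^ku\perp\partial_\xi v+W$, formula \eqref{first} becomes $\cF_{\bu}(\xi)=\int_{T_1}|\nabla^kv|^2\xi_m\ge0$.

(ii) For the datum $g_i$ use the reference map $\pi(\bu+g_i-g)$. By \eqref{GN}, the weak equation and \eqref{first} pass to the limit.

(iii) The claim is clear for minimizers. Let $u$ be variationally biharmonic and suppose that $\cF_{\bu}(\xi)=-c<0$. By \cite{Wang}, $u$ is smooth on some interior ball. A rapidly oscillating tangent field $Z$ supported in this ball has positive second variation. After multiplying $Z$ by a constant, we get $E_2(\pi(u+tZ))=E_2(u)+ct^2+o(t^2)$. Define $u_s$ by \eqref{variation} for $s\ge0$ and by $\pi(u+|s|^{1/2}Z)$ for $s<0$. Then $E_2(u_s)$ has the derivative $-c\ne0$ at $s=0$, which the definition forbids.
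\end{proof}

In the following estimates, the constants may depend on a bound for $\|D\bu\|_{C^{2k}}$, and $v$ is considered on a fixed ball containing $\spt\xi$. If a smooth field $V$ is tangent along $\bu$, then $\Pi^\perp(u)V=(\Pi^\perp(u)-\Pi^\perp(\bu))V$. Therefore
\begin{equation}\label{W}
|\nabla^k(\Pi^\perp(u)V)|\le C|V|\big(|D^kv|+|Dv|^k\big)+C\sum_{j<k}\sum_{i\le k-j}|D^jv|\,|D^iV| .
\end{equation}
Taking $Z=\Pi V$ in \eqref{first}, we deduce
\begin{equation}\label{error}
\begin{split}
|\cF_{\bu}(\xi)-\cQ_v(\xi)|&\le C\int|\partial_\xi\bu|\big(|D^kv|^2+|Dv|^{2k}\big)\\
&\quad+C_\xi\|D\bu\|_{C^{2k}}\|v\|_{W^{k-1,2}}\big(1+\|v\|_{W^{k,2}}\big).
\end{split}
\end{equation}

The next lemma is the source of the superharmonicity. The use of the symmetries of $N$ follows H\'elein \cite{Helein}.

\begin{lem}\label{lem:weighted}
Let $u$ be inward stationary, and let $\bu$ be a reference map with $\partial_m\bu=\Xi\bu$ on $\partial\R^m_+$, where $\Xi$ is a smooth $\g$-valued function. Put $v:=u-\bu$ and $\tau:=\Pi(\bu)(-\Delta)^k\bu$. Then every test function $\varphi\ge0$ satisfies
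\[
\int d\,S(v):D^2\varphi\le C\int(\varphi+|D\varphi|)\,d\,e(v)+C_\varphi\Big(\int d^2e(v)+\|\tau\|_{C^1}\|v\|_{L^1}\Big).
\]
The terms in the last bracket are taken over $\spt\varphi$. The constants also depend on a bound for $\|\Xi\|_{C^2}$.
\end{lem}

\begin{proof}
We use $\xi:=\varphi e_m-x_m\nabla\varphi$. The symmetric part of $D\xi$ is $-x_mD^2\varphi$, and $\cF_{\bu}(\xi)\ge0$. By \eqref{stress} and $(k-1)|Dv|^2\le d^2e(v)$, it suffices to bound the last two integrals in \eqref{first}.

Extend $\Xi$ independently of $x_m$ and write $\partial_\xi\bu=\varphi\,\Xi\bu+V'$. Then $V'$ is tangent along $\bu$, and
\[
|V'|\le Cd\,(\varphi+|D\varphi|),\qquad|DV'|\le C(\varphi+|D\varphi|)+C_\varphi d,\qquad|D^2V'|\le C_\varphi .
\]
We choose $Z(x,y):=\varphi\,\Xi y+\Pi(y)V'$, so that $W=-\varphi\,\Xi v+\Pi^\perp(u)V'$. Since $\Xi$ is antisymmetric, $\nabla^kv\cdot\Xi\nabla^kv=0$. Moreover, $|D^kv||D^jv|\le d^{k-j}e(v)$. Hence \eqref{W} gives
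\[
|\nabla^kv\cdot\nabla^kW|\le C(\varphi+|D\varphi|)\,d\,e(v)+C_\varphi d^2e(v).
\]
The field $Y:=\partial_\xi v+W$ is tangent along $u$, and $|Y|\le C(\varphi+d|D\varphi|)(|v|+|Dv|)$. Its product with the normal part of $(-\Delta)^k\bu$ is at most $C|v||Y|$, which obeys the same bound. Finally, an integration by parts gives $|\int\tau\cdot Y|\le C_\varphi\|\tau\|_{C^1}\|v\|_{L^1}$.
\end{proof}

Under the hypotheses of Theorems~\ref{thm:main} and~\ref{thm:harmonic}, the lemma applies to every reference map. For $k=2$ this is \eqref{slope}, because $D\bu=Dg$ on the boundary. For homogeneous $N$ we take $\Xi:=R(\bu)\partial_m\bu$, where $R(y)$ is a right inverse of the map $\g\to T_yN$, $\Xi\mapsto\Xi y$, that depends smoothly on $y$.

\subsection{Monotonicity formula and partial regularity}
We abbreviate
\[
\theta(y,\rho):=\sum_{j=1}^k\rho^{2j-m}\int_{B_\rho^+(y)}|D^ju|^2 .
\]

\begin{thm}\label{thm:known}
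Let $u$ be inward stationary, $a\in T_1$ and $B_R(a)\subset B_1$.
\begin{enumerate}
\item[(i)] If $y_m\ge0$ and $B_\rho(y)\subset B_{R/2}(a)$, then $\theta(y,\rho)\le C\theta(a,R)+CR$, where $C=C(m,N,g)$.
\item[(ii)] For $j<k$, the function $|x-a|^{2j-m}|D^j((x-a)\cdot Du)|^2$ is integrable near $a$.
\item[(iii)] There is $\eta_0(m,N)>0$ with the following property. If $B_\rho(y)\subset B_1^+$ and $\theta(y,\rho)\le\eta_0$, then $u$ is smooth in $B_{\rho/2}(y)$, and $\rho^j|D^ju|\le C(m,N)$ holds there for $j\le2k$.
\end{enumerate}
\end{thm}

These facts are known. Part (iii) is the interior $\eps$-regularity theorem, see \cite{Bethuel,Schoen} for $k=1$ and \cite{Wang}, \cite[Thm.~2.6]{Scheven1} for $k=2$. For $k=2$, part (i) is \cite[Lemma~2.3]{AS}. Part (ii) follows from (i) and the monotonicity formula of \cite{Altuntas}, see \cite[Thm.~2.2]{AS}, by averaging over the inner radius. Both results only assume that $\cF_g(\xi)=0$ for tangential $\xi$.

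For $k=1$ we recall the argument, cf.\ \cite{Scheven0}. Let $a=0$ and $v=u-g$, and let $\xi$ be the field $(\rho^2+|x|^2)^{-n/2}x$, cut off between the radii $R/2$ and $R$. Then $S(v):D\xi$ dominates $c\rho^{-n}|Dv|^2$ on $B_\rho$ and $c|x|^{-m}|x\cdot Dv|^2$ on $B_{R/2}\setminus B_\rho$. We split $\xi$ dyadically and apply \eqref{error} to each piece after rescaling. The remaining terms are then at most $C\theta(0,R)+C\int_\rho^R(1+\theta(0,s))\,ds$. Gronwall's lemma gives (ii), and (i) for $y=a$. The interior monotonicity formula extends (i) to general $y$.

From now on, $u$ is a fixed inward stationary map that satisfies the hypotheses of Theorem~\ref{thm:main} or~\ref{thm:harmonic}. It suffices to prove smoothness near the origin. After a rescaling we may assume by (i) that
\begin{equation}\label{Morrey}
\theta(y,\rho)\le\Lambda\qquad\text{whenever }y_m\ge0\text{ and }B_\rho(y)\subset B_1 .
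\end{equation}
Constants may depend on $m$, $N$, $g$, $\Xi$ and $\Lambda$.

\subsection{The height of the concentration set}
We decompose $\{x_m>0\}$ into dyadic Whitney cubes $Q$, whose side lengths $\ell(Q)$ satisfy $10m\,\ell(Q)\le d\le50m\,\ell(Q)$ on $Q$. Only cubes contained in $B_{7/8}$ will matter. Let $\eps\in(0,1)$ be a constant, to be fixed in Section~\ref{sec:regular}. A cube $Q$ is \emph{good} if $u$ is smooth on the doubled cube $2Q$ and
\[
\sum_{j=0}^{2k-1}\ell(Q)^j|D^j(u-g)|\le\eps\qquad\text{on }2Q .
\]
Otherwise it is \emph{bad}. Let $\cB$ be the union of the bad cubes. For $A\subset\R^m$ we define
\[
\h(A):=\sum\big\{\ell(Q)^{n+1}:Q\text{ is bad and }Q\cap A\ne\varnothing\big\}.
\]
One should think of $\h$ as the integral of the height $x_m$ over the $n$-dimensional concentration set.

\begin{lem}\label{lem:bad}
There is $c=c(\eps)>0$ such that every bad cube with $\ell(Q)\le c$ satisfies
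\[
\int_{\hat Q}|D^k(u-g)|^2\ge c\,\ell(Q)^n .
\]
Here $\hat Q$ consists of the points with $d\ge c\,\ell(Q)$ that lie in $4Q$ or vertically below it.
\end{lem}

\begin{proof}
Otherwise there are bad cubes violating this for $c=1/i$. Rescale them to unit size. By \eqref{Morrey}, a subsequence of the rescaled functions $u-g$ converges weakly in $W^{k,2}$ on the box formed by $4Q$ and the points below it. The limit has vanishing $k$-th derivatives and vanishing Dirichlet data, so it is zero. The convergence on $4Q$ is then strong, and the rescaled maps $g$ become constant. By Theorem~\ref{thm:known}(iii), the convergence holds in $C^{2k-1}(2Q)$. So the cubes are eventually good, a contradiction.
\end{proof}

The sets $\hat Q$ have bounded overlap, and $d$ is comparable to $\ell(Q)$ on $\hat Q$. With Theorem~\ref{thm:known}(i), the lemma gives a constant $c'>0$ such that
\begin{equation}\label{lower}
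\theta(a,s)\ge c'-Cs
\end{equation}
whenever $a\in T_{7/8}$, $B_s(a)\subset B_1$, and $B_{s/4}(a)$ contains a bad cube with $\ell(Q)\le c's$.

A \emph{blow-up sequence} is a sequence $u_i(x):=u(a_i+r_ix)$ with $a_i\in T_{3/4}$ and $r_i\to0$. We rescale $g$ and the cubes in the same way, and write $g_i$, $\cB_i$ and $\h_i$ for the resulting objects. Thus $\h_i(A)=r_i^{-n-1}\h(a_i+r_iA)$. The sequence is called \emph{thin} if
\[
\h_i(B_4)\to0 .
\]
In this case the bad cubes in $B_4$ shrink uniformly. For $H_i>0$ we say that $\h_i/H_i$ converges to a measure $\h_\infty$ if this holds for the measures that put the mass $\ell(Q)^{n+1}/H_i$ at the center of each bad cube. The usual inequalities for open and compact sets then hold for $\h_i/H_i$.

\section{Separation of the regular part}\label{sec:regular}

In the first two lemmas of this section, $u$ and $g$ denote members of a blow-up sequence, considered on $B_{10}^+$. We put $J:=4(m+6)$ and write $\|\cdot\|_j$ for the norm of $C^{j,1/2}$. We assume that $\|Dg\|_{J+2k}\le\vartheta$, where $\vartheta>0$ is fixed in Lemma~\ref{lem:energy}. A map $w\in C^\infty(\overline{B_{10}^+},\R^L)$ is \emph{admissible} if it has Dirichlet datum $g$ and $\|w-g\|_{J+2k}\le\vartheta$.

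The weak equation says that $\int\nabla^ku\cdot\nabla^kz=\int\nabla^ku\cdot\nabla^k(\Pi^\perp(u)z)$ for $z\in W_0^{k,2}\cap L^\infty$. We expand the right-hand side, using $\Pi^\perp(u)Du=0$ and $\Pi^\perp(u)\Delta u=-\partial_i(\Pi^\perp(u))\partial_iu$. This gives
\[
(-\Delta)^ku=\cN(u),\qquad\langle\cN(w),z\rangle=\sum_{j=0}^k\int f_j(w)\cdot D^jz .
\]
Each $f_j(w)$ is a sum of products of at least two derivatives of $w$ of orders between $1$ and $k$. The orders add up to $2k-j$, and the coefficients depend smoothly on $w$. We extend the coefficients to $\R^L$ with compact support and define
\[
\tau(w):=(-\Delta)^kw-\cN(w).
\]
If $w$ has values in $N$, then $\tau(w)=\Pi(w)(-\Delta)^kw$, as in Lemma~\ref{lem:weighted}.

Let $w$ be admissible, and let $\cL$ be the linearization of $\tau$ at $w$. By Taylor's formula, $v:=u-w$ satisfies
\begin{equation}\label{linearized}
\cL v=\cR-\tau(w),\qquad\text{where}\quad|\langle\cR,z\rangle|\le C\sum_{j=0}^k\int d^j|D^jz|\,e(v).
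\end{equation}
The operator $\cL-(-\Delta)^k$ has order at most $2k-1$, and its coefficients are $O(\vartheta)$. We fix a smooth domain $\mathcal D$ with $B_6^+\subset\mathcal D\subset B_{10}^+$. For small $\vartheta$, the operators $\cL$ and $\cL^*$ are coercive on $W_0^{k,2}(\mathcal D)$, and the $L^p$ and Schauder estimates of \cite{ADN} hold with uniform constants. By \eqref{Hardy} and \eqref{Morrey},
\begin{equation}\label{Morrey-e}
\int_{B_s(a)\cap B_5^+}e(v)\le Cs^n\qquad\text{for }a\in T_5\text{ and }s>0 .
\end{equation}

For open sets $O'\subset O\subset B_4$ we write $O'\subset_\delta O$ if $\dist(O',\R^m\setminus O)\ge\delta$, where $\delta\in(0,1]$. The letter $q$ denotes exponents that depend only on $m$.

\subsection{A weighted energy estimate}

\begin{lem}\label{lem:energy}
There are $\vartheta,\eps_0>0$ with the following property. If $\eps\le\eps_0$, $w$ is admissible, $v=u-w$ and $O'\subset_\delta O$, then
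\[
\int_{O'^+}d\,e(v)\le C\,\h(O)+C\delta^{-q}X^2,\qquad X:=\|v\|_{L^1(O^+)}+\|\tau(w)\|_{L^\infty(O^+)}.
\]
The constant $C$ does not depend on $\eps$ or $\delta$.
\end{lem}

\begin{proof}
We write $e:=e(v)$ and define
\[
G(x,y):=\frac{d(x)^kd(y)^k}{(|x-y|+d(x))^m},\qquad U(x):=\int_{O^+}G(x,y)\,e(y)\,dy .
\]

\emph{Step 1 (Kernel estimate).} Let $x\in O'^+$ with $d(x)\le\delta/8$. Let $f$ be supported in $B_{d(x)/8}(x)$ with $|f|\le d(x)^{-m}$, and let $z\in W_0^{k,2}(\mathcal D)$ solve $\cL^*z=f$. We claim that
\begin{equation}\label{kernel}
|D^jz(y)|\le Cd(y)^{-j}G(x,y)\qquad\text{for }j\le k\text{ and }y\in B_1^+(x).
\end{equation}
For $R:=|x-y|\le d(x)/2$ this follows from coercivity, Sobolev's inequality and interior estimates.

For $R\ge d(x)/2$ we argue by duality. Let $z'\in W_0^{k,2}(\mathcal D)$ solve $\cL z'=f'$, where $|f'|\le1$ and $f'$ is supported in $B_{R/8}(y)$. By coercivity and Sobolev's inequality, the mean of $|z'|$ over $B_{R/2}^+(x)$ is at most $CR^{2k}$. In this set $\cL z'=0$, so local estimates up to the boundary give $|z'|\le CR^kd(x)^k$ on $\spt f$. Since $\int z\cdot f'=\int f\cdot z'$, the mean of $|z|$ over $B_{R/8}^+(y)$ is at most $CR^{k-m}d(x)^k$. Local estimates for $\cL^*$ now yield
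\begin{equation}\label{kernel2}
|D^jz|\le CR^{k-m-j}d(x)^k\qquad\text{on }B_{R/16}^+(y),\text{ for }j\le2k .
\end{equation}
As $z$ has vanishing Dirichlet data, \eqref{kernel} follows.

\emph{Step 2 (Estimate on good cubes).} For $x$ as in Step 1, take a cut-off function $\zeta$ supported in $B_{\delta/2}(x)$ with $\zeta=1$ on $B_{\delta/4}(x)$. We have
\[
\int v\cdot f=\langle\cL v,\zeta z\rangle-\int v\cdot[\cL^*,\zeta]z .
\]
On $\spt\zeta$ we have $d\le\delta$. Hence \eqref{linearized}, \eqref{kernel} and \eqref{kernel2} imply
\begin{equation}\label{mean}
d(x)^{-m}\int_{B_{d(x)/8}(x)}|v|\le CU(x)+C\delta^{-q}d(x)^kX .
\end{equation}
If $Q$ is good, then $v$ solves on $2Q$ a linear system
\[
(-\Delta)^kv=\sum_{|\gamma|<2k}A_\gamma D^\gamma v-\tau(w)\qquad\text{with }|A_\gamma|\le Cd^{|\gamma|-2k}.
\]
Interior $L^p$ estimates and \eqref{mean} give, for $x\in Q\cap O'$,
\[
d^{2k}e(x)\le CU(x)^2+C\delta^{-q}d^{2k}X^2 .
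\]
This remains true if $d(x)>\delta/8$, by interior estimates on a ball of radius comparable to $\delta$. On good cubes we also have $d^{2k}e\le C(\eps+\vartheta)^2$. Combining the two bounds, we find
\begin{equation}\label{good}
d\,e\le C(\eps+\vartheta)^{1/2}d^{1-2k}U^{3/2}+C\delta^{-q}X^2\qquad\text{on }O'^+\setminus\cB .
\end{equation}

\emph{Step 3 (A Schur test).} For $j\in\mathbb Z$, let $U_j(x)$ be the part of $U(x)$ that comes from the points $y$ with $2^j\le d(y)/d(x)<2^{j+1}$. Summing \eqref{Morrey-e} over dyadic annuli, we obtain $U_j\le C2^{-k|j|}$ on $B_4^+$. For fixed $y$, the relevant points $x$ form a horizontal layer whose height and thickness are comparable to $t:=2^{-j}d(y)$. The integral of $d(x)^{1-2k}G(x,y)$ over this layer is at most
\[
C\,\frac{t^{2-k}d(y)^k}{\max\{t,d(y)\}}\le C\,d(y).
\]
Hence $\int_{B_4^+}d^{1-2k}U_j^{3/2}\le C2^{-|j|/2}\int_{O^+}d\,e$. By Minkowski's inequality,
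\[
\int_{B_4^+}d^{1-2k}U^{3/2}\le C\int_{O^+}d\,e .
\]

\emph{Step 4 (Conclusion).} By \eqref{Morrey-e}, we have $\int_Qd\,e\le C\ell(Q)^{n+1}$ for each bad cube meeting $O'$. For small $\eps_0$ and $\vartheta$, estimate \eqref{good} and Step 3 therefore give
\[
\int_{O'^+}d\,e\le\frac12\int_{O^+}d\,e+C\,\h(O)+C\delta^{-q}X^2 .
\]
We apply this to all pairs of $t$-neighbourhoods of $O'$ with $t\le\delta$. The standard iteration lemma then absorbs the first term on the right.
\end{proof}

\subsection{A Newton iteration}
For admissible $w$ we put
\[
X(w,O):=\|u-w\|_{L^1(O^+)}+\|\tau(w)\|_{J;O^+}.
\]

\begin{lem}\label{lem:newton}
For each $\delta$ there is $b_0(\delta)>0$, independent of $\eps\le\eps_0$, with the following property. Let $O'\subset_\delta O$ and $b\le b_0(\delta)$. Assume that $w$ is admissible and
\[
\|w-g\|_{J+2k}\le\vartheta/2,\qquad X(w,O)\le b,\qquad\h(O)\le H\le b^2,\qquad H>0 .
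\]
Then there is an admissible $w'$ with
\[
\|w'-w\|_{J+2k}\le b^{1/4}\qquad\text{and}\qquad X(w',O')\le C_\delta H^{9/10}.
\]
If $\h(O)=0$, then $u$ is smooth in $O'\cap\{x_m\ge0\}$.
\end{lem}

\begin{proof}
We first describe one step. Choose open sets $O'\subset O_3\subset O_2\subset O_1\subset O$, with gaps $\delta/4$. Let $\zeta$ be a cut-off function supported in $O_1$ with $\zeta=1$ on $O_2$. Write $X:=X(w,O)$ and $v:=u-w$. Let $\phi\in W_0^{k,2}(\mathcal D)$ solve
\[
\cL\phi=[\cL,\zeta]v-\zeta\tau(w).
\]
By \eqref{linearized} we have $\cL(\zeta v-\phi)=\zeta\cR$. We test this with the solution $z$ of $\cL^*z=f$, where $|f|\le1$. It satisfies $|D^jz|\le Cd^{k-j}$ on $B_4^+$ for $j\le k$. With Lemma~\ref{lem:energy} we obtain
\[
\|\zeta v-\phi\|_{L^1}\le C\delta^{-k}\int_{O_1^+}d\,e(v)\le C\delta^{-q}(X^2+H).
\]
In $O_2^+$ we have $\cL\phi=-\tau(w)$. Let $\zeta'$ be a cut-off function supported in $O_3$ with $\zeta'=1$ on $O'$. Schauder estimates give
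\begin{equation}\label{increment}
\|\zeta'\phi\|_{J+2k}\le C\delta^{-q}(X+H).
\end{equation}
On $O'$, the residual $\tau(w+\phi)$ is the quadratic Taylor remainder of $\tau$ at $w$. Therefore
\begin{equation}\label{quadratic}
X(w+\zeta'\phi,O')\le C\delta^{-q}(X^2+H).
\end{equation}

We iterate this step on a decreasing sequence of sets between $O$ and $O'$, with gaps $2^{-j-1}\delta$. The factors in \eqref{increment} and \eqref{quadratic} become $A2^{qj}$, with $A=A(\delta)$. Put $b_j:=b^{(3/2)^j}$, and choose $b_0(\delta)$ so small that
\[
2A2^{qj}b_j^{1/2}\le1\quad\text{for all }j\ge0\qquad\text{and}\qquad\sum_jb_j^{1/2}\le b^{1/4}\le\vartheta/2 .
\]
In this display and below, $b_j$ with $j=0$ means $b$. If the $j$-th iterate has $X_j\le b_j$ and if $H\le b_j^2$, then $X_{j+1}\le b_{j+1}$. Let $j_*$ be the first index with $b_{j_*}^2<H$. Then $X_{j_*}^2\le H$ and $j_*\le C\log\log(e^e/H)$. One more step gives
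\[
X_{j_*+1}\le2A2^{qj_*}H\le C_\delta H^{9/10}.
\]
For $j\le j_*$ we have $H\le b_j$, so the $j$-th increment has norm at most $b_j^{1/2}$. Hence all iterates are admissible, and the last one is the required $w'$.

If $\h(O)=0$, we iterate indefinitely with $H=0$. The iterates converge in $C^{J+2k,1/2}$ to a map that equals $u$ on $O'^+$. Schauder theory then gives smoothness.
\end{proof}

We now fix $\eps$. For a thin sequence we have $\limsup_iX(g_i,B_4)\le C\eps$. Indeed, $|u_i-g_i|\le\eps$ on the good cubes, the volume of the bad cubes tends to zero, and $\tau(g_i)\to0$. We choose $\eps\le\eps_0$ so small that Lemma~\ref{lem:newton} applies for large $i$ with $w=g_i$, $O=B_4$, $O'=B_3$ and a fixed $b$. We take this $b$ so small that $\|w-g_i\|_{J+2k}\le2b^{1/4}$ implies $\|w-g_i\|_{J+2k}\le\vartheta/2$ and $\|\pi(w)-g_i\|_{J+2k}\le\vartheta$. From now on, constants may depend on $\eps$.

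\begin{cor}\label{cor:reference}
Let $u_i$ be a thin sequence.
\begin{enumerate}
\item[(i)] There are admissible reference maps $\bu_i$ with $u_i-\bu_i\to0$ in $L^1(B_3^+)$.
\item[(ii)] Let $O'\Subset O\subset B_3$ and $\h_i(O)\le H_i$, where $0<H_i\to0$. Then there are admissible reference maps $\bu_i$ with
\[
\|u_i-\bu_i\|_{L^1(O'^+)}+\|\tau(\bu_i)\|_{C^1(O'^+)}=O(H_i^{2/3}).
\]
\item[(iii)] If $\h_i(B_4)=0$ for infinitely many $i$, then $u_i$ is smooth near the origin for all large such $i$.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{lem:newton} gives (iii), and maps $w_i$ with $X(w_i,B_3)\to0$. For (i) we take $\bu_i:=\pi(w_i)$.

For (ii), choose $O'\Subset O''\Subset O$ and apply Lemma~\ref{lem:newton} a second time, starting from $w_i$. Now $b$ can be taken arbitrarily small as $i\to\infty$. We get maps $w_i'$ with $X(w_i',O'')=O(H_i^{9/10})$, and we put $\bu_i:=\pi(w_i')$. Since $u_i$ has values in $N$, we have $|w_i'-\bu_i|\le|w_i'-u_i|$. We interpolate between this $L^1$ bound and the bound in $C^J$. By the choice of $J$, the result is $\|w_i'-\bu_i\|_{C^{2k+1}(O'^+)}=O(H_i^{2/3})$. This proves (ii).
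\end{proof}

\section{Blow-up analysis}\label{sec:blowup}

\subsection{The limit of the concentration set}
For a thin sequence we always pass to a subsequence such that $\cB_i\cap B_4$ converges to a relatively closed set $\Sigma\subset T_4$. A \emph{blow-up of $\Sigma$ at $p$} is a limit of the sets $(\Sigma-p)/s_j$, where $s_j\to0$.

Let $c_*,C_*>0$ be the constants from the next lemma. A closed cone $\mathcal C\subset\partial\R^m_+$ with vertex $0$ is called \emph{regular} if there is a Radon measure $\sigma$ such that, for all $s>0$,
\begin{equation}\label{Ahlfors}
\sigma(B_s(a))\le C_*s^n\ \text{ for }a\in\partial\R^m_+,\qquad\sigma(\overline{B_s(a)})\ge c_*s^n\ \text{ for }a\in\mathcal C .
\end{equation}

\begin{lem}\label{lem:cones}
There are $c_*,C_*>0$ such that for every thin sequence and every $p\in\Sigma\cap B_3$, each blow-up of $\Sigma$ at $p$ is contained in a regular cone.
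\end{lem}

\begin{proof}
Let $v_i:=u_i-\bu_i$, with $\bu_i$ from Corollary~\ref{cor:reference}(i). Then $v_i$ is bounded in $W^{k,2}(B_3)$ and tends to zero in $W^{k-1,2}(B_3)$. For a subsequence, $|D^kv_i|^2dx\rightharpoonup\sigma$ and $M(v_i)\,dx\rightharpoonup M$ as measures. Here $M\ge0$ and $\tr M=\sigma$.

The maps $\bu_i$ contribute at most $Cs^2$ to $\theta(a,s)$. So \eqref{Morrey} and \eqref{lower} give \eqref{Ahlfors} for small $s$, with $\Sigma$ in place of $\mathcal C$, locally uniformly in $B_3$. By \eqref{GN}, every limit of $|Dv_i|^{2k}dx$ is at most $C\sigma$. Therefore \eqref{stress} and \eqref{error} imply
\begin{equation}\label{limit-stat}
\Big|\int D\xi:d(\sigma I-2kM)\Big|\le C\int|\xi|\,d\sigma\qquad\text{for tangential }\xi .
\end{equation}

We move $p$ to the origin and write $M_{rr}:=|x|^{-2}x\cdot Mx$. Testing \eqref{limit-stat} with radial fields, we find
\[
\frac d{ds}\big(s^{-n}\sigma(B_s)\big)\ge2k\,s^{-n}\frac d{ds}M_{rr}(B_s\setminus\{0\})-C
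\]
in the sense of distributions, for small $s$. Thus $|x|^{-n}$ is $M_{rr}$-integrable near the origin.

Let $(\sigma',M')$ be a limit of the measures $(\sigma,M)$ dilated by $1/s_j$ and multiplied by $s_j^{-n}$. It satisfies \eqref{limit-stat} with $C=0$, and $M'_{rr}=0$. Since $M'\ge0$, we get $M'x=0$. The test fields $\xi=\psi x$ with $\psi\in C_0^\infty(\R^m\setminus\{0\})$ now give
\[
\int(n\psi+x\cdot\nabla\psi)\,d\sigma'=0 .
\]
So $\sigma'$ is homogeneous of degree $n$. The points $a\in\partial\R^m_+$ with $\sigma'(\overline{B_s(a)})\ge c_*s^n$ for all $s>0$ therefore form a regular cone. It contains the blow-up of $\Sigma$.
\end{proof}

We also record a consequence of the density bounds. For small $s$ and $t\in(0,1)$, the set $\Sigma\cap B_{3s}(p)$ can be covered by $Ct^{-n}$ balls of radius $ts$. The same holds for regular cones, for all $s$.

\subsection{The weighted defect measure}

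\begin{prop}\label{prop:defect}
There are constants $C_1,C\ge1$ with the following property. Consider a thin sequence and open sets $O'\Subset O\subset B_3$ with $\h_i(O)\le H_i$, where $0<H_i\to0$. For a subsequence, $\h_i/H_i$ converges in $O'$ to a measure $\h_\infty$ supported in $\Sigma$. There are a measure $\mu$ on $O'$ with $C^{-1}\h_\infty\le\mu\le C\h_\infty$ and a $\mu$-measurable field of $n$-planes $P$ such that
\begin{equation}\label{super}
\int\tr_PD^2\varphi\,d\mu\le C_1\int(\varphi+|D\varphi|)\,d\mu\qquad\text{for all }0\le\varphi\in C_0^2(O').
\end{equation}
If $\Sigma$ is contained in a regular cone, then $x\in P(x)$ for $\mu$-almost every $x$.
\end{prop}

\begin{proof}
\emph{Step 1 (The inequality).} Let $v_i:=u_i-\bu_i$, with $\bu_i$ from Corollary~\ref{cor:reference}(ii). The term $X^2$ in Lemma~\ref{lem:energy} is $O(H_i^{4/3})=o(H_i)$. Hence, for a subsequence, the measures $H_i^{-1}d\,e(v_i)\,dx$ converge in $O'$. The constant in that lemma does not depend on the gap, so the limit is at most $C\h_\infty$. In particular it is supported in $\partial\R^m_+$, and therefore $\int d^2e(v_i)=o(H_i)$ on compact subsets of $O'$.

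We may assume that
\[
H_i^{-1}d\,|D^kv_i|^2dx\rightharpoonup\mu\qquad\text{and}\qquad H_i^{-1}d\,S(v_i)\,dx\rightharpoonup A\mu .
\]
Here $A$ is a bounded field of symmetric matrices with $A\le I$ and $\tr A=n$. We have $\mu\le C\h_\infty$. The maps $\bu_i-g_i$ are bounded in $C^k$ and the bad cubes shrink, so Lemma~\ref{lem:bad} gives $\h_\infty\le C\mu$. Lemma~\ref{lem:weighted} now yields \eqref{super} with $A:D^2\varphi$ in place of $\tr_PD^2\varphi$.

\emph{Step 2 (The matrices $A$ are projections).} The argument is related to those of Ambrosio \& Soner \cite{AmS} and De Philippis \& Rindler \cite{DPR}. Almost every $x$ is a Lebesgue point of $A$ and admits radii $s_j\to0$ for which the ratios $\mu(B_{3s_j}(x))/\mu(B_{s_j}(x))$ are bounded. At such a point, the normalized blow-ups of $\mu$ converge in $B_3$ to a measure $\mu_0$ with $\mu_0(\overline{B_1})>0$. By Step 1, the distribution $A(x):D^2\mu_0$ is nonpositive, and hence a Radon measure.

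Let $E$ be a subspace on which the quadratic form $A(x)$ is positive definite, and let $\pi_E$ be the orthogonal projection onto $E$. Take a cut-off function $\zeta\ge0$ in $B_3$ with $\zeta=1$ on $B_2$, and put $\nu:=(\pi_E)_\#(\zeta\mu_0)\ne0$. Testing with $\zeta\,(\varphi\circ\pi_E)$ shows that
\[
A(x)|_E:D^2\nu=\nu_0+\Div\nu_1
\]
with compactly supported finite measures $\nu_0$ and $\nu_1$ on $E$. Convolution with the fundamental solution of this elliptic operator shows that $\nu$ is absolutely continuous. Consequently,
\begin{equation}\label{projection}
\pi_E(\spt\mu_0)\text{ has positive Lebesgue measure in }E .
\end{equation}
The support of $\mu_0$ lies in a blow-up of $\Sigma$, so it can be covered by $Ct^{-n}$ balls of radius $t$. This forces $\dim E\le n$. Thus $A(x)$ has at most $n$ positive eigenvalues. Since $A(x)\le I$ and $\tr A(x)=n$, it is the projection onto an $n$-plane $P(x)$.

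\emph{Step 3 (Cones).} Let $\Sigma$ be contained in a regular cone, and let $x$ be as in Step 2 with $x\notin P(x)$. Then $P(x)$ maps $x^\perp$ onto the whole plane $P(x)$. So $A(x)$ is positive definite on some $n$-dimensional subspace $E\subset x^\perp$. A blow-up of the cone at $x$ is invariant under translations in the direction $x$. Its cross-section can therefore be covered locally by $Ct^{1-n}$ balls of radius $t$. Its projection onto $E$ is then a null set, contrary to \eqref{projection}.
\end{proof}

\subsection{A Liouville type result}
The next proposition extends the computation of \cite[Thm.~4.1]{AS} to limits that carry a defect measure. The inward inequality replaces the smoothness assumed there.

\begin{prop}\label{prop:liouville}
For every sequence $r_i\to0$, the blow-up sequence $u_i(x)=u(r_ix)$ is thin. Each of its limit sets $\Sigma$ is contained in a regular cone.
\end{prop}

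\begin{proof}
Put $v_i:=u_i-g_i$. For a subsequence, $v_i\to v_\infty$ weakly in $W^{k,2}_{\rm loc}(\R^m)$ and strongly in $W^{k-1,2}_{\rm loc}(\R^m)$. By Theorem~\ref{thm:known}(ii),
\begin{equation}\label{radial}
x\cdot Dv_i\to0\qquad\text{in }W^{k-1,2}_{\rm loc}(\R^m\setminus\{0\}).
\end{equation}
In particular, $v_\infty$ is homogeneous of degree zero. Write $r:=|x|$ and let $\xi:=\eta(r)e_m$, where $\eta$ is a nonincreasing cut-off function that equals $1$ near zero. Since $Dg_i\to0$, Definition~\ref{def:inward} and \eqref{error} give $\liminf_i\cQ_{v_i}(\xi)\ge0$.

For $k=1$, property \eqref{radial} yields $\cQ_{v_i}(\xi)=\int\eta'\frac{x_m}r|Dv_i|^2+o(1)$. For $k=2$ we use the identity $x\cdot D\partial_mv_i=\partial_m(x\cdot Dv_i)-\partial_mv_i$ and find
\[
\cQ_{v_i}(\xi)=\int\eta'\frac{x_m}r|\Delta v_i|^2+\int\beta\,\Delta v_i\cdot\partial_mv_i+o(1),\qquad\beta:=\frac{4\eta'}r-2\Delta\eta .
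\]
After an integration by parts, the second integral is seen to converge to $\frac12\int\partial_m\beta\,|Dv_\infty|^2$. The function $|Dv_\infty|^2$ is homogeneous of degree $-2$, and $\int_0^\infty\beta r^{m-4}dr=-2\int_0^\infty\eta'r^{m-5}dr$. Hence
\[
\cQ_{v_i}(\xi)=\int\eta'\frac{x_m}r\Big(|\Delta v_i|^2+(m-3)\frac{|Dv_\infty|^2}{r^2}\Big)+o(1).
\]
In both cases the integrand is nonpositive. We conclude that $v_\infty=0$ and that $\nabla^kv_i\to0$ in $L^2$, locally in $\{x_m>0\}$. So $v_i\to0$ in $W^{k,2}$, locally in $\{x_m>0\}$.

By Lemma~\ref{lem:bad}, the largest side length of a bad cube meeting $B_4$ tends to zero. By the same lemma and \eqref{Morrey}, the sum of $\ell(Q)^n$ over these cubes stays bounded. Hence $\h_i(B_4)\to0$.

We now repeat the proof of Lemma~\ref{lem:cones} on all of $\R^m$, with $\bu_i=g_i$. The limit $(\sigma,M)$ itself satisfies \eqref{limit-stat} with $C=0$, and $Mx=0$ by \eqref{radial}. Since $Dg_i\to0$, the density bounds hold for all $s>0$. Thus $\sigma$ is homogeneous, and $\Sigma$ lies in a regular cone.
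\end{proof}

\section{Full boundary regularity}\label{sec:final}

\subsection{A barrier for cones}
A finite set $Y\subset S^{m-1}$ is called \emph{$\rho$-sparse} if
\[
\#(Y\cap B_t(z))\le\Lambda_*(t/\rho)^{n-1}\qquad\text{for all }z\in\R^m\text{ and }t\ge\rho .
\]
We choose $\Lambda_*$, depending on $c_*$ and $C_*$, so that the following holds for every $\rho\in(0,1)$. The link of each regular cone lies within distance $\rho/2$ of a $\rho$-sparse set. To see that this is possible, take a maximal $\rho/2$-separated subset $Y$ of the link, and let $\rho\le t\le2$. Consider the balls of radius $\rho/8$ about the points $(1+j\rho)y$, where $y\in Y\cap B_t(z)$ and $0\le j\le t/\rho$. They are disjoint, their centers lie on the cone, and they are contained in a ball of radius $Ct$. So \eqref{Ahlfors} bounds their number by $C(t/\rho)^n$.

The barrier below is built from a regularized Riesz kernel, which is subharmonic on every $n$-plane, cf.\ \cite{HL}.

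\begin{lem}\label{lem:barrier}
There are constants $\rho\in(0,1)$, $\alpha\ge3$ and $C_2$ such that for each $\rho$-sparse set $Y$ there is a continuous function $f$ on $\R^m$ with $|f-(2-|x|)|\le\frac14$ and the following property. Let $(\mu,P)$ satisfy \eqref{super} in a neighbourhood $O'$ of $\{f\ge0\}$. Assume that
\[
\dist\big(x/|x|,Y\big)\le2\rho\qquad\text{for all }x\in\spt\mu\text{ with }\tfrac13\le|x|\le\tfrac52 .
\]
Then, for all sufficiently small $t>0$,
\[
\int(f+t)_+^{\alpha-1}\,d\mu\le C_2\,\mu(\overline{B_{1/3}}).
\]
\end{lem}

\begin{proof}
Let $K$ be a function with $\nabla K(z)=(\rho^2+|z|^2)^{-n/2}z$. For every $n$-plane $P$,
\[
\tr_PD^2K(z)\ge n\rho^2(\rho^2+|z|^2)^{-n/2-1}.
\]
Put $\Psi(z):=\rho^{n-1/2}\sum_{y\in Y}K(z-y)$, and add a constant so that $\Psi(0)=0$. We sum over dyadic annuli and use that $Y$ is sparse. For small $\rho$ this gives, on $\overline{B_1}$,
\[
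|\Psi|+|D\Psi|\le C\rho^{1/2}\log(1/\rho)\le\rho^{1/3},\qquad|D^2\Psi|\le C\rho^{-1/2}.
\]
Moreover, $\tr_PD^2\Psi(z)\ge c\rho^{-1/2}$ whenever $\dist(z,Y)\le2\rho$.

Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ on $B_{1/4}$ and $\zeta=1$ outside $B_{1/3}$. We define
\[
f(x):=2-|x|+\zeta(x)\,\Psi(x/|x|).
\]
Consider a point $x$ with $\frac13<|x|\le\frac52$ and $\dist(x/|x|,Y)\le2\rho$. There $|\nabla f|\le2$ and $|D^2f|\le C\rho^{-1/2}$. Suppose that $|P\nabla f|\le\rho^{1/3}$. Then $|Px|\le C\rho^{1/3}$. So on $P$, the differential of $x/|x|$ differs from $|x|^{-1}I$ by $O(\rho^{1/3})$. By the chain rule,
\[
\tr_PD^2f\ge c\rho^{-1/2}-C\rho^{-1/6}-C\ge4C_1+1,
\]
once $\rho$ is fixed small enough. Next we choose $\alpha$ so large that $\frac{\alpha-1}3\rho^{2/3}-C\rho^{-1/2}\ge4C_1+1$. Then, for every $n$-plane $P$,
\[
\tfrac{\alpha-1}3|P\nabla f|^2+\tr_PD^2f\ge4C_1+1 .
\]

For small $t$, the function $\varphi:=\zeta\,(f+t)_+^\alpha$ belongs to $C_0^2(O')$, it is supported in $B_{5/2}$, and $f+t\le3$. At the points considered above,
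\[
\tr_PD^2\varphi-C_1(\varphi+|D\varphi|)\ge\alpha(f+t)_+^{\alpha-1}.
\]
On $\overline{B_{1/3}}$, the $C^2$-norm of $\varphi$ is bounded independently of $Y$ and $t$. The assertion follows from \eqref{super}.
\end{proof}

We keep this value of $\rho$. For $a\in\partial\R^m_+$, we call the ball $B_r(a)$ \emph{conical} if there is a $\rho$-sparse set $Y$ with
\[
\dist\Big(\frac{x-a}{|x-a|},Y\Big)\le\rho\qquad\text{for all }x\in\cB\text{ with }\tfrac r4\le|x-a|\le3r .
\]

\subsection{The doubling inequality}

\begin{thm}\label{thm:doubling}
There are constants $\kappa>0$ and $C_0\ge1$ with the following property. If $a\in T_{1/2}$, $r\le\kappa$, $\h(B_{4r}(a))\le\kappa r^{n+1}$ and $B_r(a)$ is conical, then
\[
\h(B_r(a))\le C_0\,\h(B_{r/2}(a)).
\]
\end{thm}

\begin{proof}
Since $f\ge\frac34$ on $\overline{B_1}$, Lemma~\ref{lem:barrier} and Proposition~\ref{prop:defect} provide a constant $C_3\ge1$ such that
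\begin{equation}\label{limit-doubling}
\h_\infty(\overline{B_1})\le C_3\,\h_\infty(\overline{B_{1/3}})
\end{equation}
whenever both apply. We put $C_0:=2C_3$.

\emph{Step 1 (A smallest counterexample).} Given $\kappa,\lambda>0$, we call a ball $B_r(a)$ with $a\in T_{3/4}$ \emph{violating} if it is conical and
\[
r\le\kappa,\qquad\h(B_{4r}(a))\le\kappa r^{n+1},\qquad\h(B_r(a))>C_0\big(\h(B_{r/2}(a))+\lambda r^n\big).
\]
Suppose that the theorem fails for $\kappa=\kappa_i\to0$. Then for each $i$ there is some $\lambda>0$ and a violating ball with center in $T_{1/2}$. Violating balls have radius at least $\lambda/\kappa_i$. We replace the ball $B_r(a)$, as long as possible, by a violating ball with radius at most $r/2$ and center in $B_{3r}(a)$. This process ends after finitely many steps, and it moves the center by at most $6\kappa_i$. Let $B_{r_i}(a_i)$ be the final ball.

The associated blow-up sequence is thin, since $\h_i(B_4)\le\kappa_i$. With $\lambda_i:=\lambda/r_i$ we have
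\begin{equation}\label{violation}
\h_i(B_1)>C_0\big(\h_i(B_{1/2})+\lambda_i\big).
\end{equation}
Moreover, in the rescaled picture no ball with center in $T_3$ and radius at most $\frac12$ is violating.

We pass to a subsequence such that $\Sigma$ exists, $\h_i/\kappa_i$ converges in $B_4$ to a measure $\h^*$, and the sparse sets belonging to the balls $B_{r_i}(a_i)$ converge in Hausdorff distance. One of these sets, say $Y$, is then within distance $2\rho$ of $x/|x|$ for all $x\in\Sigma$ with $\frac13\le|x|\le\frac52$. Let $f$ be its barrier, and put $F:=\{f\ge0\}\subset B_{5/2}$.

\emph{Step 2 (Local comparability).} We claim that each $p\in F$ has a radius $s_p\le\frac14$ with the following property. For every $s>0$ there is $C(p,s)$ such that
\begin{equation}\label{comparable}
\h_i(B_{s_p}(p))\le C(p,s)\big(\h_i(B_s(p))+\lambda_i\big)\qquad\text{for all large }i .
\end{equation}

If $p\notin\Sigma$, we choose $s_p$ so that the left-hand side vanishes for large $i$. If $p\in\spt\h^*$, then $\h_i(B_s(p))\ge c(p,s)\kappa_i\ge c(p,s)\h_i(B_4)$ for large $i$, and the claim holds with $s_p=\frac14$.

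It remains to consider $p\in\Sigma\setminus\spt\h^*$. We choose $s_p$ so small that $\h^*(\overline{B_{4s_p}(p)})=0$. By Lemma~\ref{lem:cones} and compactness, we can also achieve the following. For each $s\le s_p$, the directions $(x-p)/|x-p|$ of the points $x\in\Sigma$ with $\frac s4\le|x-p|\le3s$ lie within distance $\frac34\rho$ of some $\rho$-sparse set.

Fix $s\le s_p$. For large $i$, the ball $B_s(p)$ is conical with respect to $\cB_i$, and $\h_i(B_{4s}(p))\le\kappa_is^{n+1}$. As this ball is not violating, we obtain
\[
\h_i(B_s(p))\le C_0\big(\h_i(B_{s/2}(p))+\lambda_is^n\big).
\]
Finitely many applications of this inequality prove \eqref{comparable}.

\emph{Step 3 (Conclusion).} We cover $F$ by finitely many balls $B_{s_p}(p)$, and call their union $O$. Summing over these balls, we define
\[
H_i:=\lambda_i+\sum_p\h_i(B_{s_p}(p)).
\]
Then $\h_i(O)\le H_i$, and $H_i\to0$ by \eqref{violation}. We apply Proposition~\ref{prop:defect} on an open set $O'$ with $F\subset O'\Subset O$, and we assume that $\lambda_i/H_i\to\lambda_\infty$. By \eqref{violation} and \eqref{limit-doubling},
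\[
\h_\infty(\overline{B_1})\ge2C_3\big(\h_\infty(B_{1/2})+\lambda_\infty\big)\ge2\h_\infty(\overline{B_1})+2C_3\lambda_\infty .
\]
Hence $\h_\infty(\overline{B_1})=0$ and $\lambda_\infty=0$. By Lemma~\ref{lem:barrier}, $\h_\infty$ then vanishes on $\{f>-t\}$ for some $t>0$, which is a neighbourhood of $F$. So $\h_i(B_s(p))=o(H_i)$ for each of the finitely many centers $p$ and all small $s$. Now \eqref{comparable} gives $H_i=o(H_i)$, a contradiction.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:harmonic}}
A stationary map that is smooth near $T_1$ is inward stationary by Lemma~\ref{lem:classes}(i). Conversely, let $u$ be inward stationary. We have to show that $u$ is smooth near the origin.

By Proposition~\ref{prop:liouville} and compactness, we have $\h(B_{4r})=o(r^{n+1})$ as $r\to0$, and $B_r$ is conical for all small $r$. Theorem~\ref{thm:doubling} therefore gives
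\begin{equation}\label{doubling0}
\h(B_r)\le C_0\,\h(B_{r/2})\qquad\text{for all small }r .
\end{equation}
If $\h(B_r)=0$ for some $r>0$, then $u$ is smooth near the origin by Corollary~\ref{cor:reference}(iii). We assume for contradiction that $\h(B_r)>0$ for all $r>0$.

Since $r^{-n-1/2}\h(B_r)\to0$, we can choose radii $r_i\to0$ for which the blow-up sequence at the origin satisfies
\[
\h_i(B_s)\le2s^{n+1/2}\,\h_i(B_1)\qquad\text{for all }s\le1 .
\]
This sequence is thin, and $\Sigma$ lies in a regular cone. We apply Proposition~\ref{prop:defect} with $O=B_3$, $O'=B_{5/2}$ and $H_i:=\h_i(B_3)$. By \eqref{doubling0} and the choice of $r_i$, the limit satisfies
\begin{equation}\label{limit-final}
\mu(\overline{B_1})>0,\qquad\mu(\overline{B_s})\le Cs^{n+1/2}\quad\text{for }s\le\tfrac12 .
\end{equation}
In addition, $x\in P(x)$ almost everywhere. Hence a radial function $\varphi$ has
\[
\tr_PD^2\varphi=\varphi''+\frac{n-1}r\varphi',\qquad r=|x| .
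\]

Let $\psi(r):=r^{3/4-n}(2-r)_+^\gamma$ with $\gamma:=6C_1+2$. For small $s>0$, let $\zeta_s$ be a cut-off function with $\zeta_s=0$ on $[0,s/2]$, $\zeta_s=1$ on $[s,\infty)$ and $|\zeta_s'|\le C/s$. We test \eqref{super} with
\[
\varphi(r):=\int_r^2\zeta_s(t)\psi(t)\,dt .
\]
For $s<r<2$ we have $\varphi\le2\psi$ and $|D\varphi|=\psi$, and
\[
\tr_PD^2\varphi=\Big(\frac1{4r}+\frac\gamma{2-r}\Big)\psi\ge(3C_1+1)\psi .
\]
On $\overline{B_s}$ we have $\varphi+|D\varphi|+|D^2\varphi|\le Cs^{-n-1/4}$. With \eqref{limit-final} we obtain
\[
\int_{\{|x|>s\}}\psi\,d\mu\le Cs^{-n-1/4}\mu(\overline{B_s})\le Cs^{1/4}.
\]
Letting $s\to0$, we see that $\mu$ vanishes on $B_2\setminus\{0\}$. By \eqref{limit-final} it has no atom at the origin either. This contradicts $\mu(\overline{B_1})>0$ and completes the proof.\qed

\medskip
Corollary~\ref{cor:limits} follows from the two theorems and Lemma~\ref{lem:classes}(i),(ii).

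\end{document}
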